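\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\opt}{\text{\rm IC-OPT}}
\newcommand{\vopt}{\text{\rm VAR-OPT}}
\newcommand{\beliefs}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}

\title{Scoring Rules for Multi-dimensional Effort with Unknown Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that a bounded scoring rule can induce approximately optimal multi-dimensional effort without depending on the costs of effort. The setting is the knapsack scoring problem of \citet*{HSLW-23}, with arbitrary priors, state spaces and signals on each task, and with private costs. For any target value $V$, we give one mechanism with budget $1+\epsilon$ that obtains value $\Omega(\epsilon^5V)$ from every agent who could be induced to deliver $V$ by a rule with budget $1$ tailored to his costs. When costs are independent across tasks, one sample of the costs gives a constant approximation to the optimum with known costs. For arbitrary costs the loss is logarithmic, which is tight. The extra budget cannot be dropped in general. With budget exactly $1$, the problem is NP-hard to approximate within $n^{1-\eta}$ on $n$ tasks, even with known costs and uniform binary states. These results address the open questions of Hartline et al.\ on general information structures, private costs and prior independence.
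\end{abstract}

\section{Introduction}

This paper studies grading when the instructor does not know what each student finds difficult. The instructor announces one grading scheme to the class. Each student decides which tasks to work on, learns something about the answers to those tasks, and is graded on his predictions. Effort is hidden and grades are bounded. A task that is cheap for one student may be expensive for another, so the best set of tasks to incentivize differs from student to student.

\citet*{HSLW-23} formulated the design of such schemes as the \emph{knapsack scoring problem}. They gave a constant approximation under two assumptions: the costs are known, and effort either reveals a uniform binary state or reveals nothing. They left open what can be done with general information structures, with multi-dimensional states on each task, with private costs, and with samples in place of a known distribution. With private costs, the problem combines hidden action with multi-dimensional screening. The agent may misrepresent his costs, skip any set of tasks and misreport his beliefs, all at once.

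The main result is that the principal needs only one number about the costs. Fix a target $V$ and $\epsilon>0$. There is a mechanism with budget $1+\epsilon$, built without reference to the costs, that obtains value $\Omega(\epsilon^5V)$ for \emph{every} cost vector whose optimum with known costs and budget $1$ is at least $V$ (Theorem~\ref{thm:main}). With budget $O(1/\beta)$ it obtains $(1-\beta)V$. The tasks are independent but otherwise arbitrary, and the principal's value is any monotone submodular function. The constants do not depend on the number of tasks, states or signals.

Approximation results follow from the choice of the target. If costs are independent across tasks, a single sampled cost vector gives an $O(\epsilon^{-5})$-approximation to the expected optimum with known costs, and hence to the Bayesian optimal mechanism (Theorem~\ref{thm:independent}). If the cost densities are also nonincreasing, a constant approximation needs no extra budget (Corollary~\ref{cor:exact}). If nothing is known about the costs, a random target loses a logarithmic factor, and no mechanism does better (Theorem~\ref{thm:priorfree}).

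The extra budget is necessary in general. With budget exactly $1$, the sets of tasks that can be incentivized can be the independent sets of an arbitrary graph (Theorem~\ref{thm:hard}). Unless $\mathrm{P}=\mathrm{NP}$, the approximation algorithm of \citet{HSLW-23} therefore has no extension to general information structures, and no efficiently computable upper bound is within $n^{1-\eta}$ of the optimum. Any fixed increase of the budget brings the approximation ratio down to a constant (Theorem~\ref{thm:known}).

Why can one rule serve all agents? The scarce resource of a bounded scoring rule is variance. Inducing effort on a task forces the score to vary with that task, and variances add across independent tasks. Our rule gives each task an allowance of variance proportional to its value. A task that the agent skips uses none of its allowance. So either the agent does enough valuable work to use up the variance, or there is room for each remaining task that is cheap for him, and he does it.

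The difficulty is to keep the total score bounded while preserving each task's incentive up to a small \emph{relative} error, since costs may differ by arbitrary factors. Truncating the sum of the scores does not do this, because an agent near the lower bound gains from gambling. Instead, the \emph{discounted separate scoring rule} multiplies the score $y_j$ on task $j$ by
\[
\exp\Big(-\frac{(y_1+\dots+y_{j-1})^2+y_1^2+\dots+y_{j-1}^2}{\delta^2}\Big)
\]
and adds the results. This sum is bounded on every outcome, and the discount leaves fair bets fair. If the tasks are put in the right order, the agent gains little from manipulating the discount.

\paragraph{Related Work}
The closest work is \citet{HSLW-23}, whose model and benchmark we adopt. Their $1091$-approximation uses budget exactly $1$ in their special case, so it is not subsumed by our results. The optimization of bounded scoring rules for a single binary effort is due to \citet*{HLSW-20}, and we use a version of their max-over-separate rule in Section~\ref{sec:independent}. \citet*{CY-21} study robustness to the information structure. \citet*{NNW-21} and \citet*{PW-22} study other objectives for single-dimensional effort.

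In contract design, \citet*{STT-26} consider many tasks with binary outcomes, known costs and no reports. For independent tasks they approximate, within a constant, the least budget that induces effort on all tasks. They also analyze contracts of minimum variance. \citet*{ADT-21} study a one-dimensional private cost, and \citet*{CMG-22} study explicitly listed types and actions. In our model both the type and the action are $n$-dimensional.

Budget-feasible procurement has private costs but observable delivery. Making allowances proportional to marginal value follows the proportional share rule of \citet{Sin-10}; see \citet*{BH-16} for Bayesian posted prices. \citet*{CC-14} and \citet*{NPS-25} allow sellers to hold several units or items. Our logarithmic lower bound is the usual information-rent argument from such settings.

Theorem~\ref{thm:independent} uses a core-tail decomposition in the manner of \citet*{BILW-20}. Its tail part adapts the single-sample prophet inequality of \citet*{RWW-20}. The use of such thresholds against an agent who makes the selection himself goes back to \citet*{KK-18}.

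\paragraph{Future Directions}
Our constants are large and we have not optimized them. The loss of a mechanism that does not depend on costs is between $\Omega(1/\epsilon)$ (Proposition~\ref{prop:eps}) and $O(1/\epsilon^5)$, and the right exponent is open. Our rules can be built and evaluated in polynomial time, but they are not proper as posted. Their proper versions optimize the report on the agent's behalf, and we do not give an efficient algorithm for that step. Finally, we assume that the information structures are known and independent across tasks. It would be interesting to remove either assumption.

\section{Preliminaries}

There are $n$ tasks. The state $\omega_i$ of task $i$ lies in a finite set $\Omega_i$ and has a prior $D_i$ with full support. An agent who exerts effort on task $i$ pays a cost $c_i>0$ and reaches a posterior $\mu_i\sim f_i$. The distribution $f_i$ has finite support and mean $D_i$, and it is not the point mass at $D_i$. Without effort, $\mu_i=D_i$. The pairs $(\mu_i,\omega_i)$ are independent across tasks. Let $\beliefs_i=\supp f_i\cup\{D_i\}$ be the set of possible beliefs on task $i$. We identify a profile $\mu=(\mu_1,\dots,\mu_n)$ with the product distribution on $\Omega=\prod_i\Omega_i$.

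The principal has value $v(\Psi)$ when the agent exerts effort on $\Psi\subseteq[n]$. The function $v$ is monotone and submodular, with $v(\emptyset)=0$. We write $v_i=v(\{i\})$ and $v(i\mid T)=v(T\cup\{i\})-v(T)$. For a vector $x$, we write $x(T)=\sum_{i\in T}x_i$. In computational statements, priors and posteriors are listed as rational numbers, $v$ is given by a value oracle, and polynomial time means polynomial in the input size and $1/\epsilon$.

\subsection{Static Effort Model}

\begin{definition}
A \emph{scoring rule} with budget $B$ is a function $S:R\times\Omega\to[0,B]$, where $R$ is a finite set of reports. The agent's expected score at beliefs $\mu$ is
\[
G(\mu)=\max_{r\in R}\E_{\omega\sim\mu}[S(r,\omega)].
\]
Let $U(\Psi)$ be the expectation of $G(\mu)$ under effort on $\Psi$. A \emph{best response} is a set that maximizes $U(\Psi)-c(\Psi)$.
\end{definition}

If $r(\mu)$ is an optimal report at $\mu$, then $S(r(\mu),\omega)$ is a proper scoring rule with the same budget and the same function $G$. Requiring properness therefore changes neither the benchmark nor the attainable values.

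A \emph{mechanism} is a finite menu of scoring rules. The interaction is as follows.
\begin{enumerate}
\item The principal posts a mechanism, which she may draw at random.
\item The agent, who knows $c$, chooses a rule from the menu and a set of tasks.
\item The agent learns his posteriors, makes a report and is scored.
\end{enumerate}
A mechanism \emph{obtains} value $x$ at $c$ if the expected value of the chosen set is at least $x$, however the agent breaks ties. The benchmark is the optimum with known costs,
\[
\opt(c)=\max\{v(\Psi):\Psi\text{ is a best response at $c$ to some scoring rule with budget }1\}.
\]
No mechanism with budget $1$ has value above $\opt(c)$ at $c$, because the agent best responds to the rule he ends up with.

Our guarantees hold against a relaxation, which is a knapsack problem whose sizes measure variance.

\begin{definition}\label{def:size}
The \emph{size} $W_i(c_i)$ of task $i$ is the minimum of $c_i+\Var[s]$ over functions $s:\supp f_i\times\Omega_i\to[0,1]$ that satisfy
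\[
\E_{\omega_i\sim D_i}[s(\mu_i,\omega_i)]\le\E[s]-c_i\qquad\text{for all }\mu_i\in\supp f_i.
\]
Here $\E[s]$ and $\Var[s]$ are over $\mu_i\sim f_i$ and $\omega_i\sim\mu_i$. The size is $\infty$ if there is no such function. Let
\[
\vopt(c)=\max\Big\{v(\Psi):\sum_{i\in\Psi}W_i(c_i)\le\tfrac54\Big\}.
\]
\end{definition}

The size is nondecreasing in the cost. It is the value of a convex quadratic program, so it can be computed in polynomial time. Hence $\vopt$ can be approximated within $e/(e-1)$. (Appendix~\ref{apx:tools} states the known results that we use.)

\begin{lemma}\label{lem:upper}
For every $c$, $\opt(c)\le\vopt(c)$.
\end{lemma}
\begin{proof}
Let $\Psi$ be a best response to a rule with budget $1$. Let $Y=S(r(\mu),\omega)$ be the score under effort on $\Psi$ and optimal reports. For $i\in\Psi$, let $s_i(\mu_i,\omega_i)$ be the expectation of $Y$ over the posteriors and states of the other tasks. Then $\E[s_i]=U(\Psi)$. An agent who skips $i$ can report as if his posterior were any fixed $\mu_i$, so
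\[
\E_{\omega_i\sim D_i}[s_i(\mu_i,\omega_i)]\le U(\Psi\setminus\{i\})\le U(\Psi)-c_i.
\]
Thus $W_i(c_i)\le c_i+\Var[s_i]$. The $s_i$ are independent, and the covariance of $Y$ and $s_i$ is $\Var[s_i]$. Hence $0\le\Var[Y-\sum_is_i]=\Var[Y]-\sum_i\Var[s_i]$. Finally, $\Var[Y]\le1/4$ and $c(\Psi)\le U(\Psi)-U(\emptyset)\le1$.
\end{proof}

\subsection{Sequential Effort Model}

In the sequential model, the agent faces one scoring rule and works on one task at a time. He sees each posterior before he chooses the next task or stops. He then reports optimally. Following \citet{HSLW-23}, we ask little of his strategy.

\begin{definition}
A strategy is \emph{obviously dominated} if it stops at some history where working on one more task, and then stopping, has strictly higher expected utility.
\end{definition}

\section{Computational Hardness}

In this section, we show that with general information structures and budget exactly $1$, the optimal value is as hard to approximate as the independence number of a graph.

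Each vertex becomes a task that can barely be incentivized on its own. Each edge becomes a strength of signal, which only its two endpoints can produce. When two tasks produce signals together, the budget cannot reward both in full, and the loss is of the order of the weaker signal. We make stronger signals rarer, at a rate for which this loss matters only when the two strengths are equal.

\begin{theorem}\label{thm:hard}
For every $\eta>0$, it is NP-hard to approximate $\opt$ within a factor $n^{1-\eta}$. This holds with known costs, uniform binary states and $v(\Psi)=|\Psi|$.
\end{theorem}
\begin{proof}
Take a graph on $[n]$ with edges numbered $1,\dots,m$. We may assume that no vertex is isolated, since adding a vertex adjacent to all others preserves the independence number. Let
\[
L=5m^2,\qquad p_e=L^{-e},\qquad s_e=\tfrac14L^{2(e-m)},\qquad\tau=\tfrac14L^{-2m}.
\]
Then $p_e^2s_e=\tau$, while $p_ep_{e'}\min\{s_e,s_{e'}\}\le\tau/L$ for $e\ne e'$.

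Let each $\omega_i$ be uniform on $\{-1,1\}$. Describe a belief by its mean $x_i$, and let $X_i=|x_i|$. Under effort, $x_i$ equals each of $s_e$ and $-s_e$ with probability $p_e/2$, for every edge $e$ at $i$. Otherwise $x_i=0$. With the expectation taken under effort, set
\[
c_i=\tfrac12\E[X_i]-\tfrac{\tau}{10}.
\]
This is positive because $\E[X_i]\ge\tau$. All numbers have polynomially many bits. We show that a set can be incentivized if and only if it is independent. The theorem then follows from Lemma~\ref{lem:zuckerman}.

\emph{Independent sets can be incentivized.} Let $I$ be a nonempty independent set. The agent names one task in $I$ and guesses its state, and he scores $1$ if he is right. Then $G=\frac12+\frac12\max_{i\in I}X_i$. Adding $i\in I$ to any effort set that lacks it raises the expected score by at least
\[
\tfrac12\E[X_i]-\tfrac12\sum_{j\in I\setminus\{i\}}\E[\min\{X_i,X_j\}].
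\]
Each edge meets $I$ at most once. So the sum expands into fewer than $m^2$ terms $p_ep_{e'}\min\{s_e,s_{e'}\}$ with $e\ne e'$, and it is less than $\tau/5$. The gain therefore exceeds $c_i$. Tasks outside $I$ bring no gain, so $I$ is the unique best response.

\emph{No other set can be incentivized.} Suppose that a best response $\Psi$ to a rule with budget $1$ contains both endpoints $i,j$ of an edge $e$. Fix beliefs $x$ and an optimal report at $x$. Averaging its score over the other states gives a function with values in $[0,1]$,
\[
h(\omega_i,\omega_j)=h_0+h_i\omega_i+h_j\omega_j+h_{ij}\omega_i\omega_j.
\]
Each of $h_i+h_{ij}x_j$, $h_j+h_{ij}x_i$, $h_i\pm h_j$ and $h_{ij}$ is half the difference of two averages of $h$. So each has absolute value at most $1/2$. The same report is available when $x_i$ is replaced by $0$. Therefore
\[
\Delta_i:=G(x)-G(0,x_{-i})\le X_i\,|h_i+h_{ij}x_j|\le X_i/2,
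\]
and likewise for $j$. With probability $p_e^2$ we have $X_i=X_j=s_e$, and then
\[
\Delta_i+\Delta_j\le s_e\big(|h_i|+|h_j|+2s_e|h_{ij}|\big)\le\tfrac34s_e=\tfrac12(X_i+X_j)-\tfrac14s_e.
\]
Thus $\E[\Delta_i+\Delta_j]\le\frac12\E[X_i+X_j]-\tau/4<c_i+c_j$. But $\E[\Delta_i]=U(\Psi)-U(\Psi\setminus\{i\})\ge c_i$, and likewise for $j$. This is a contradiction.
\end{proof}

\section{Bicriteria Approximation without Knowing the Costs}

In this section, we show that a small increase of the budget removes both the hardness and the need to know the costs.

\begin{theorem}\label{thm:main}
Fix a target $V>0$. There are mechanisms, not depending on the costs, with the following guarantees at every $c$ such that $\vopt(c)\ge V$.
\begin{enumerate}[(a)]
\item For any $\epsilon\in(0,1]$, a randomized mechanism with budget $1+\epsilon$ obtains value $\Omega(\epsilon^5V)$. If the states are uniform and binary, a deterministic one obtains $\Omega(\epsilon^4V)$.
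\item For any $\beta\in(0,1)$, a deterministic mechanism with budget $O(1/\beta)$ obtains value $(1-\beta)V$.
\end{enumerate}
The hidden constants are absolute, and the principal's computations take polynomial time. For additive values, each mechanism posts a single scoring rule.
\end{theorem}

The proof has three steps. We first build a rule for one task, in which the agent bets at the prior odds and pays a quadratic commission. We then combine these rules in decreasing order of commission rate. In this order, the commission on a bet outweighs its effect on all later discounts. Finally, we tie each task's allowance to its value.

Throughout, $1/\delta$ is an even integer that is at least $10$. A \emph{baseline} is a number $b\in\{0,\delta,\dots,1-\delta\}$. It is roughly the score of an agent who does nothing.

\subsection{Single-dimensional Scoring Rules}

The set of \emph{bets} on task $i$ at baseline $b$ is
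\[
Z_i(b)=\big\{z:\Omega_i\to[-b-\delta,\,1-b]\ :\ \E_{D_i}[z]\le0\big\}.
\]
It is convex and contains $0$, and its members satisfy $|z|\le1$. For $0<a\le W$, we say that $b$ \emph{supports} $(a,W)$ on task $i$ if there are bets $z_{\mu_i}\in Z_i(b)$, one for each posterior, such that under effort
\[
\E[z_{\mu_i}(\omega_i)]=a\qquad\text{and}\qquad\E[z_{\mu_i}(\omega_i)^2]\le W.
\]

\begin{lemma}\label{lem:support}
Suppose that $W=W_i(c_i)$ is finite. Then some baseline supports $(c_i,W)$. If the state is uniform and binary, the baseline $1/2$ does. In all cases, the baseline $1/2$ supports $(c_i/K,W/K)$ for every $K\ge2$.
\end{lemma}
\begin{proof}
Let $s$ attain the minimum in Definition~\ref{def:size}, and let $m=\E[s]-c_i\in[0,1]$. The function $s(\mu_i,\cdot)-m$ has nonpositive mean under the prior. Under effort it has mean $c_i$ and second moment $\Var[s]+c_i^2\le W$. It lies in $Z_i(b)$ when $b\le m\le b+\delta$. After division by $K\ge2$ it lies in $Z_i(1/2)$.

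For a uniform binary state, let $d\le1/2$ be half the absolute difference of the two values of $s(\mu_i,\cdot)$. Let $X$ be the absolute difference of the two posterior probabilities. Take the bet that wins $d$ on the likelier state and loses $d$ on the other. It lies in $Z_i(1/2)$. Its mean under $\mu_i$ is $dX\ge\E_{\mu_i}[s(\mu_i,\cdot)]-\E_{D_i}[s(\mu_i,\cdot)]$, so $a:=\E[dX]\ge c_i$. The variance of $s$ given $\mu_i$ is $d^2(1-X^2)$, so $\E[d^2]\le\Var[s]+a$. Scaling these bets by $c_i/a$ gives mean $c_i$ and second moment at most $W$.
\end{proof}

\begin{lemma}\label{lem:single}
Given a task $i$, a baseline $b$ and an \emph{allowance} $w_i\ge0$, one can compute in polynomial time a rate $\kappa_i\in(0,\delta]$ and a function $S_i:\beliefs_i\times\Omega_i\to[-b-2\delta,1-b]$ with $S_i(D_i,\cdot)=0$ and the following properties. Write
\[
g_i(\mu_i)=\E_{\omega_i\sim\mu_i}[S_i(\mu_i,\omega_i)],\qquad\bar g_i(b,w_i)=\E_{\mu_i\sim f_i}[g_i(\mu_i)].
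\]
\begin{enumerate}[(i)]
\item We have $g_i\ge0$ and $\bar g_i(b,w_i)\le\kappa_iw_i$.
\item Let $\mu_i,r_i\in\beliefs_i$, let $y=S_i(r_i,\omega_i)$ with $\omega_i\sim\mu_i$, and let $\gamma=\E[y]$. Then $\gamma\le g_i(\mu_i)$ and
\[
|\gamma|+\kappa_i\E[y^2]\le5\big(2g_i(\mu_i)-\gamma\big).
\]
\item If $b$ supports $(a,W)$ and $w_i\ge4W/\delta$, then $\bar g_i(b,w_i)\ge(1-\delta)a$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $w_i=0$, take $S_i=0$ and $\kappa_i=\delta$. Otherwise, for $t>0$ let $\kappa(t)=\min\{t,\delta\}$, $\alpha(t)=\min\{1,\delta/t\}$ and
\[
h(t)=\E_{\mu_i\sim f_i}\Big[\max_{z\in\alpha(t)Z_i(b)}\E_{\mu_i}[z-\kappa(t)z^2]\Big].
\]
The function $h$ is nonincreasing and at most $\alpha$. It is positive, as a small multiple of the bet $\mu_i/D_i-1$ shows. Halving a bet that is feasible for $t/2$ shows that $h(t)\ge h(t/2)/2$.

Let $t$ be the least integer power of $2$ with $h(t)\le\kappa(t)w_i$. It lies between $\min\{1,h(1)/w_i\}$ and $2\max\{1,1/w_i\}$, so it is found by solving polynomially many convex quadratic programs. Set $\kappa_i=\kappa(t)$. For $r_i\in\beliefs_i$, let $z_{r_i}$ be a maximizing bet at belief $r_i$, with $z_{D_i}=0$. Define
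\[
S_i(r_i,\omega_i)=z_{r_i}(\omega_i)-\kappa_iz_{r_i}(\omega_i)^2.
\]
The range of $S_i$ and property (i) are immediate.

For (ii), write $g=g_i(\mu_i)$ and $z=z_{r_i}$. The bets $z$ and $0$ are feasible, so $\gamma\le g$ and $|\gamma|\le2g-\gamma$. The bet $z/2$ is feasible, so $g\ge\gamma/2+\kappa_i\E[z^2]/4$. Since $y^2\le(1+\delta)^2z^2\le2z^2$, we get $\kappa_i\E[y^2]\le4(2g-\gamma)$.

For (iii), let $t_0=\delta a/W\le\delta$. If $t\le t_0$, the supporting bets are feasible, and $h(t)\ge a-t_0W=(1-\delta)a$. If $t>t_0$, the minimality of $t$ gives
\[
h(t)\ge h(t/2)/2>\kappa(t/2)\,w_i/2\ge t_0w_i/4\ge a.\qedhere
\]
\end{proof}

\subsection{Discounted Separate Scoring Rules}

\begin{definition}\label{def:discounted}
Fix a baseline $b$ and allowances $w=(w_1,\dots,w_n)$, and take $\kappa_j,S_j$ from Lemma~\ref{lem:single}. Number the tasks so that $\kappa_1\ge\dots\ge\kappa_n$, breaking ties by the original indices. The agent reports $r_j\in\beliefs_j$ for each task. With $y_j=S_j(r_j,\omega_j)$, the \emph{discounted separate scoring rule} is
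\[
S_{b,w}(r,\omega)=b+6\delta+\sum_{j=1}^n\theta_jy_j,\qquad
\theta_j=\exp\Big(-\frac{(\sum_{k<j}y_k)^2+\sum_{k<j}y_k^2}{\delta^2}\Big).
\]
\end{definition}

The rule is bounded whatever the allowances are. The proof is a discrete form of It\^o's formula, in which the sum of squares in the exponent pays for the second-order term.

\begin{lemma}\label{lem:bounded}
For all reports and states, $S_{b,w}(r,\omega)\in[0,1+10\delta]$.
\end{lemma}
\begin{proof}
Let $\Phi(x)=\int_0^xe^{-t^2}dt$, so that $|\Phi|\le\sqrt\pi/2$ and $|\Phi''|\le1$. For all real $x$ and $u$,
\begin{equation}\label{eq:ito}
e^{-x^2}u-\big(\Phi(x+u)-\Phi(x)\big)\le(\max\{u,0\}+3)(1-e^{-u^2}).
\end{equation}
Indeed, for $|u|\le1$ the left side is at most $u^2/2\le1-e^{-u^2}$. For $u>1$ it is at most $u\le(u+1)(1-e^{-u^2})$. For $u<-1$ it is at most $\sqrt\pi\le3(1-1/e)$.

Let $u_j=y_j/\delta$, $x_j=\sum_{k<j}u_k$, $Q_j=\sum_{k<j}u_k^2$ and $M=\max\{0,u_1,\dots,u_n\}$. Multiply \eqref{eq:ito} at $(x_j,u_j)$ by $e^{-Q_j}$ and sum:
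\[
\sum_j\theta_ju_j\le\sum_je^{-Q_j}\big(\Phi(x_{j+1})-\Phi(x_j)\big)+(M+3)\sum_j\big(e^{-Q_j}-e^{-Q_{j+1}}\big).
\]
By summation by parts, the first sum on the right is a convex combination of values of $\Phi$, so it is at most $1$. The second sum is also at most $1$. Hence $\sum_j\theta_jy_j\le\delta(M+4)\le1-b+4\delta$. Negating all the $y_j$ leaves the $\theta_j$ unchanged, and the same argument gives $-\sum_j\theta_jy_j\le b+2\delta+4\delta$.
\end{proof}

The next lemma is the main step. It shows that information on a task is worth almost as much as under that task's own rule, provided the agent knows little about the other tasks. It allows arbitrary misreports on all tasks. Let $G_w$ be the function $G$ of the rule $S_{b,w}$.

\begin{lemma}\label{lem:marginal}
Fix a task $i$ and beliefs $\mu_{-i}$ on the other tasks. Suppose that the \emph{load} $N=\sum_{j\ne i}g_j(\mu_j)/\kappa_j$ is at most $\delta^2/240$. Then $G_w(D_i,\mu_{-i})$ does not depend on $w_i$, and for every $\mu_i\in\beliefs_i$,
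\[
G_w(\mu_i,\mu_{-i})\ge G_w(D_i,\mu_{-i})+\Big(1-\frac{240N}{\delta^2}\Big)g_i(\mu_i).
\]
\end{lemma}
\begin{proof}
Let $\eta=40N/\delta^2\le1/6$. Fix an optimal report at the beliefs $(D_i,\mu_{-i})$. Under these beliefs the $y_j$ are independent. Define
\[
\gamma_j=\E[y_j],\qquad a_j=\E[\theta_j],\qquad d_j=|\gamma_j|/\kappa_j+\E[y_j^2].
\]
The expected score is $b+6\delta+\sum_ja_j\gamma_j$.

\emph{Step 1: each task has a small effect on later discounts.} For real $x$ and $Q\ge0$, consider
\[
\psi(u)=e^{-(x+u)^2-Q-u^2}=e^{-Q-x^2/2}\,e^{-2(u+x/2)^2}.
\]
It satisfies $|\psi'|\le2$ and $|\psi''|\le4$. So $|\E[\psi(u)]-\psi(0)|\le2|\E[u]|+2\E[u^2]$ for any random $u$. Apply this to $u=y_k/\delta$, conditionally on the other scores. For all $k<j$,
\begin{equation}\label{eq:smooth}
\text{replacing $y_k$ by $0$ changes $a_j$ by at most $2d_k/\delta^2$.}
\end{equation}
This holds for any beliefs and reports. In particular, $a_{j+1}\ge a_j-2d_j/\delta^2$.

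\emph{Step 2: the optimal report keeps the discounts near $1$.} The agent could report the prior on tasks $k,\dots,n$. This sets their scores to zero and leaves the earlier terms unchanged. By optimality, $\sum_{j\ge k}a_j\gamma_j\ge0$ for every $k$. The sequence $1/\kappa_j$ is positive and nondecreasing, so it is a nonnegative combination of indicators of suffixes. Hence $\sum_ja_j\gamma_j/\kappa_j\ge0$. By Lemma~\ref{lem:single}(ii), $g_i(D_i)=0$ and $0\le a_j\le1$,
\[
\sum_ja_jd_j\le10N-5\sum_ja_j\gamma_j/\kappa_j\le10N.
\]
We have $a_1=1$. If $a_1,\dots,a_j\ge1/2$, then $\sum_{k\le j}d_k\le20N$, and Step 1 gives $a_{j+1}\ge1-\eta\ge1/2$. By induction,
\begin{equation}\label{eq:boot}
a_j\ge1-\eta\ \text{ for all }j,\qquad\sum_jd_j\le20N.
\end{equation}

\emph{Step 3: changing task $i$.} Keep the beliefs and reports on the other tasks. Let $C$ be the expected score when $D_i$ is reported on task $i$. It does not depend on the belief about $\omega_i$. Now take any belief and report on task $i$, and let $\gamma,d$ be the resulting values of $\gamma_i,d_i$. The terms before $i$ are as in $C$, and task $i$ contributes $a_i\gamma$. By \eqref{eq:smooth}, \eqref{eq:boot} and the order of the tasks, the terms after $i$ differ from those in $C$ by at most
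\[
\frac{2d}{\delta^2}\sum_{j>i}|\gamma_j|\le\frac{2d}{\delta^2}\,\kappa_i\sum_{j>i}d_j\le\eta\,\kappa_id.
\]
So the expected score is within $\eta\kappa_id$ of $C+a_i\gamma$. We use this twice.

First take the belief $D_i$ and the optimal report. Lemma~\ref{lem:single}(ii) gives $\gamma\le0$ and $\kappa_id\le5|\gamma|$. Hence $G_w(D_i,\mu_{-i})\le C-(1-6\eta)|\gamma|\le C$. So $G_w(D_i,\mu_{-i})=C$, and some optimal report has $r_i=D_i$. The scores of reports with $r_i=D_i$ do not depend on $w_i$, which proves the first claim.

Next take the belief $\mu_i$ and the report $\mu_i$. Then $\gamma=g_i(\mu_i)$ and $\kappa_id\le5\gamma$. Hence $G_w(\mu_i,\mu_{-i})\ge C+(1-6\eta)g_i(\mu_i)$, which is the second claim.
\end{proof}

Averaging over $\mu_i$ gives
\begin{equation}\label{eq:interim}
\E_{\mu_i\sim f_i}[G_w(\mu_i,\mu_{-i})]-G_w(D_i,\mu_{-i})\ge\Big(1-\frac{240N}{\delta^2}\Big)\bar g_i(b,w_i).
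\end{equation}
This also holds when $N>\delta^2/240$, because $G_w$ is convex in $\mu_i$ and so the left side is nonnegative. Under effort on a set $A$ with $i\notin A$, Lemma~\ref{lem:single}(i) gives $\E[N]\le w(A)$. Therefore
\begin{equation}\label{eq:exante}
U(A\cup\{i\})-U(A)\ge(1-\delta)\,\bar g_i(b,w_i)\qquad\text{whenever }i\notin A\text{ and }w(A)\le\frac{\delta^3}{240}.
\end{equation}
The condition counts only the allowances of tasks that the agent works on. The total allowance $w([n])$ may be arbitrarily large.

\subsection{The Mechanism}

Figure~\ref{fig:mechanism} gives the mechanism. Its budget is $(1+10\delta)/(1-2\delta)\le1+15\delta$. For submodular values, the agent chooses the allowances himself. The option to simulate a state ensures that he gains nothing by claiming allowance for a task that he skips. The principal can check his choice in polynomial time: he names the sets that witness each allowance, and the constraints in step 1 are a submodular minimization.

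\begin{figure}[ht]
\centering
\fbox{\parbox{0.95\textwidth}{
\textbf{Discounted Scoring Mechanism} with baseline $b$ and parameter $\lambda>0$

\medskip
\emph{Additive values.} Post the rule $S_{b,w}/(1-2\delta)$ with $w_i=\lambda v_i$.

\medskip
\emph{Submodular values.} Let $\mathcal W_i=\{\lambda v(i\mid T):T\subseteq[n]\}$, which contains $0$.
\begin{enumerate}
\item Before exerting effort, the agent chooses $w\in\prod_i\mathcal W_i$ with $w(T)\le\lambda v(T)$ for all $T$.
\item Along with his report, he names a set $J$ of tasks to be simulated and a new allowance $w'_j\in\mathcal W_j$ for each $j\in J$. For $j\notin J$, let $w'_j=w_j$.
\item He is scored by $S_{b,w'}/(1-2\delta)$, with $\omega_j$ replaced by an independent draw from $D_j$ for each $j\in J$.
\end{enumerate}
}}
\caption{Discounted Scoring Mechanism.}\label{fig:mechanism}
\end{figure}

\begin{lemma}\label{lem:dichotomy}
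For any costs, let $A$ be the effort set in an optimal response to the discounted scoring mechanism. If $\lambda v(A)\le\delta^3/240$, then
\[
\bar g_i\big(b,\lambda v(i\mid A)\big)<(1-\delta)c_i\qquad\text{for every }i\notin A.
\]
\end{lemma}
\begin{proof}
Suppose that some $i\notin A$ violates the conclusion. For additive values, $w(A)=\lambda v(A)$. By \eqref{eq:exante}, adding $i$ raises the expected score by at least $(1-\delta)^2c_i/(1-2\delta)>c_i$, a contradiction.

For submodular values, let $w$ be the agent's choice. Before scaling, his expected score at beliefs $\mu$ is
\[
\widehat G_w(\mu)=\max_{J,w'}G_{w'}(\mu^J),
\]
where $\mu^J$ replaces the beliefs in $J$ by the priors. If $\mu_j=D_j$, he may as well put $j$ in $J$, so $\widehat G_w(\mu)$ does not depend on $w_j$. We may therefore set $w_i=\lambda v(i\mid A)$ and $w_j=0$ for $j\notin A\cup\{i\}$, without changing his utility from $A$. The new vector is feasible. This is clear for sets $T$ without $i$, and for $T\ni i$,
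\[
w(T)\le\lambda v(T\cap A)+\lambda v(i\mid A)\le\lambda v\big((T\cap A)\cup\{i\}\big)\le\lambda v(T).
\]
Also $w(A)\le\lambda v(A)$. It remains to prove \eqref{eq:interim} for $\widehat G_w$, since \eqref{eq:exante} and the contradiction then follow as before.

The agent can always simulate task $i$, so $\widehat G_w(\mu_i,\mu_{-i})\ge\widehat G_w(D_i,\mu_{-i})$. This covers loads $N>\delta^2/240$. Otherwise, let $(J,w')$ be optimal at $(D_i,\mu_{-i})$. The load of $\mu^J_{-i}$ under $w'$ is at most $N$, because simulated tasks contribute nothing. By the first claim of Lemma~\ref{lem:marginal}, we may take $w'_i=w_i$ and $i\notin J$. The second claim, applied with this $(J,w')$, gives \eqref{eq:interim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $W_i=W_i(c_i)$. Fix $\Psi$ with $v(\Psi)\ge V$ and $\sum_{i\in\Psi}W_i\le5/4$.

(a) Take $\delta=\Theta(\epsilon)$ with $15\delta\le\epsilon$. Let $\lambda=10/(\delta V)$, and draw the baseline uniformly at random. Let $A_b$ be the agent's effort set at baseline $b$, and let
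\[
V_0=\frac{\delta^3}{240\lambda}=\frac{\delta^4V}{2400}.
\]
We claim that $v(A_b)>V_0$ for some $b$. The expected value is then at least $\delta V_0$.

Suppose not, and let $A=\bigcup_bA_b$. Then $v(A)\le V_0/\delta<V/2$. For $i\in\Psi\setminus A$, take a baseline $b$ that supports $(c_i,W_i)$, by Lemma~\ref{lem:support}. Lemmas~\ref{lem:dichotomy} and~\ref{lem:single}(iii) give $\lambda v(i\mid A_b)<4W_i/\delta$. By submodularity, $v(i\mid A)\le v(i\mid A_b)$ and
\[
V\le v(A)+\sum_{i\in\Psi\setminus A}v(i\mid A)<\frac V2+\frac5{\delta\lambda}=V,
\]
a contradiction. For uniform binary states, the same argument uses only $b=1/2$ and gives $v(A_{1/2})>V_0$.

(b) Take $\delta=1/10$, $b=1/2$ and $\lambda=\delta^3/(240V)$. Multiply all scores by $K=1200/(\delta^4\beta)$. The agent then acts as he would in the unscaled mechanism with costs $c/K$. Let $A$ be his effort set, and suppose that $v(A)\le V$. By Lemmas~\ref{lem:support}, \ref{lem:single}(iii) and~\ref{lem:dichotomy}, $\lambda v(i\mid A)<4W_i/(K\delta)$ for all $i\in\Psi\setminus A$. Hence $V\le v(A)+5/(K\delta\lambda)=v(A)+\beta V$.
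\end{proof}

\section{Value Approximation}\label{sec:value}

In this section, we remove the target $V$ under three assumptions on what the principal knows about the costs. Throughout, $\epsilon\in(0,1]$ and $\delta=\Theta(\epsilon)$ with $15\delta\le\epsilon$. By Lemma~\ref{lem:upper}, each guarantee against $\vopt$ also holds against $\opt$.

\subsection{Known Costs}

\begin{theorem}\label{thm:known}
Given the costs, one can compute in polynomial time a set $\Psi^*$ with $v(\Psi^*)=\Omega(\epsilon^4)\vopt(c)$ and a scoring rule with budget $1+\epsilon$ to which $\Psi^*$ is the unique best response.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sviridenko}, find a set $\Psi$ of total size at most $5/4$ and value at least $\vopt(c)/2$. Give each $i\in\Psi$ the allowance $w_i=4W_i(c_i)/\delta$ and a baseline from Lemma~\ref{lem:support}. Then $w(\Psi)\le5/\delta$.

Let $\tau=\delta^3/240$. Put each task with $w_i>\tau/2$ in its own group. Pack the remaining tasks greedily into groups with a common baseline and total allowance at most $\tau$. For each baseline, at most one group has total allowance at most $\tau/2$. So there are $O(\delta^{-4})$ groups, and the most valuable group $\Psi^*$ has the required value.

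Set all other allowances to zero, and post $S_{b,w}/(1-2\delta)$ at the baseline of $\Psi^*$. Any set $A$ that misses a task $i\in\Psi^*$ has $w(A)\le\tau$. By \eqref{eq:exante} and Lemma~\ref{lem:single}(iii), adding $i$ is strictly profitable. Tasks outside $\Psi^*$ bring no gain.
\end{proof}

\subsection{Independent Private Costs}\label{sec:independent}

\begin{theorem}\label{thm:independent}
Suppose that $c$ is drawn from an unknown product distribution, and that the principal sees one independent sample $c'$ from it. There is a polynomial time mechanism with budget $1+\epsilon$ whose expected value is $\Omega(\epsilon^5)\,\E[\vopt(c)]$.
\end{theorem}

The idea is to use the sample's optimum as the target. This works when the optimum concentrates. Otherwise, much of the expected optimum comes from single valuable tasks that are rarely cheap, and a max-over-separate rule captures them. Let
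\[
M=\max\{v_i:W_i(c_i)<\infty\},
\]
where the maximum of the empty set is $0$.

\begin{lemma}\label{lem:tail}
Given the sample $c'$, a randomized scoring rule with budget $(1+\delta)^2$ has expected value at least $\delta\,\E[M]/8$.
\end{lemma}
\begin{proof}
Number the tasks so that $v_1\ge\dots\ge v_n$, and draw the baseline $b$ uniformly. Define
\[
h_i=(1+\delta)\,\E_{\mu_i\sim f_i}\Big[\max_{z\in Z_i(b)}\E_{\mu_i}[z]\Big],\qquad L(c)=\{i:c_i<h_i\}.
\]
Let $k=\min L(c')$, with $k=n+1$ if this set is empty. Let $T$ be $\{i:i<k\}$ or $\{i:i\le k\}$, each with probability $1/2$. The agent picks one task $i\in T$ and one bet $z\in Z_i(b)$, and he scores $(1+\delta)(b+\delta+z(\omega_i))$. It suffices to offer the zero bet and the maximizing bets. If $T$ is empty, the score is constant.

Under this rule, $U(A)-U(\emptyset)\le h(A\cap T)$, with equality for singletons. So if $L(c)\cap T=\{i\}$, every best response contains $i$.

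Fix $b$. Let $p_i=\Prob[i\in L(c)]$ and $\pi_i=\prod_{j<i}(1-p_j)$. With probability $p_i\pi_i^2$, we have $\min L(c)=i$ and $k\ge i$. Condition on this event. If $k=i$, then $L(c)\cap T=\{i\}$ with probability $1/2$. If $k>i$, then $k$ and the second element of $L(c)$ (or $n+1$ if there is none) are independent and identically distributed. In that case $L(c)\cap T=\{i\}$ with probability at least $1/4$. The expected value is thus at least $\frac14\sum_iv_ip_i\pi_i^2$.

For every $r$,
\[
2\sum_{i\le r}p_i\pi_i^2\ge\sum_{i\le r}(\pi_i^2-\pi_{i+1}^2)=1-\pi_{r+1}^2\ge1-\pi_{r+1}=\sum_{i\le r}p_i\pi_i.
\]
The $v_i$ are nonincreasing, so the expected value is at least $\frac18\sum_iv_ip_i\pi_i=\frac18\E[\max_{i\in L(c)}v_i]$. By Lemma~\ref{lem:support}, the task that attains $M$ lies in $L(c)$ for at least one of the $1/\delta$ baselines.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
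Let $Y=\vopt(c)$ and $Y'=\vopt(c')$. With probability $1/2$, use Lemma~\ref{lem:tail}. Otherwise, compute $V\in[Y'/2,Y']$ and use Theorem~\ref{thm:main}(a), or post a constant score if $V=0$. The second option has expected value $\Omega(\epsilon^5)\,\E[Y'\mathbf 1\{Y\ge Y'\}]$. By symmetry, this is $\Omega(\epsilon^5)\,\E[\min\{Y,Y'\}]$. It now suffices to show that
\begin{equation}\label{eq:coretail}
\E[Y]\le2\,\E[\min\{Y,Y'\}]+3\,\E[M].
\end{equation}

If $\E[M]=0$, then $Y=0$ almost surely. Otherwise let $\tau=2\E[M]$, and call a task \emph{large} if $v_i>\tau$. With probability at least $1/2$, no large task has finite size. By independence,
\[
\E[M]\ge\tfrac12\sum_{i\text{ large}}v_i\,\Prob[W_i(c_i)<\infty].
\]
Let $X$ and $X'$ be the values of $\vopt$ at $c$ and $c'$ when the large tasks are deleted. By subadditivity, $\E[Y]\le\E[X]+2\E[M]$.

Let $\Psi$ attain $X$, and let $X_{-i}$ be the optimum when task $i$ is deleted as well. For $i\notin\Psi$ we have $X_{-i}=X$. For $i\in\Psi$ we have $0\le X-X_{-i}\le v(i\mid\Psi\setminus\{i\})\le\tau$. These marginal values sum to at most $X$, so Lemma~\ref{lem:efron} gives $\Var[X]\le\tau\E[X]$. Therefore
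\[
\E[\min\{X,X'\}]=\E[X]-\tfrac12\E|X-X'|\ge\E[X]-\sqrt{\tau\E[X]/2}\ge\tfrac12\E[X]-\tfrac14\tau.
\]
Hence $\E[X]\le2\E[\min\{Y,Y'\}]+\E[M]$, which proves \eqref{eq:coretail}.
\end{proof}

The instances of Theorem~\ref{thm:hard} need precisely tuned costs. When the cost distributions are spread out, the extra budget can be dropped.

\begin{corollary}\label{cor:exact}
Suppose also that $\Prob[c_i\le x/2]\ge\rho\,\Prob[c_i\le x]$ for all $i$ and $x$. Then one sample gives a mechanism with budget exactly $1$ and expected value $\Omega(\rho)\,\E[\vopt(c)]$. The condition holds with $\rho=1/2$ for every nonincreasing density on $(0,\infty)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:independent} with $\epsilon=1$ to the costs $2c$, and halve all scores. This gives value $\Omega(1)\,\E[\vopt(2c)]$ with budget $1$. Let $T$ contain each task with probability $\rho$, independently across tasks and of $c$. By the assumption, there is a vector $\tilde c$, distributed as $2c$, with $\tilde c_i\le c_i$ for all $i\in T$. If $\Psi$ attains $\vopt(c)$, then $\Psi\cap T$ is feasible at $\tilde c$. By submodularity, its expected value given $c$ is at least $\rho\,v(\Psi)$.
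\end{proof}

\subsection{Arbitrary Private Costs}

Let $H$ be the ratio of $v([n])$ to the smallest positive $v_i$. For unit values, $H=n$.

\begin{theorem}\label{thm:priorfree}
There is a polynomial time mechanism with budget $1+\epsilon$ that obtains value $\Omega(\epsilon^5/\log2H)\,\vopt(c)$ at every $c$. Conversely, there is an instance with $v(\Psi)=|\Psi|$ in which every randomized mechanism with budget $B$ has value $O(B/\log n)\,\opt(c)$ at some $c$ with $\opt(c)>0$.
\end{theorem}
\begin{proof}
Let $v_{\min}$ be the smallest positive $v_i$. A positive optimum lies in $[v_{\min},Hv_{\min}]$. Apply Theorem~\ref{thm:main}(a) with $V=2^jv_{\min}$, where $j$ is uniform on $\{0,\dots,\lfloor\log_2H\rfloor\}$.

For the converse, let effort reveal a uniform binary state. For each power of two $k$, let type $k$ have all costs equal to $1/(2k)$. If $k\le n$, paying $1/k$ for each correct answer on $k$ fixed tasks shows that $\opt\ge k$. In any mechanism, let $u_k\in[0,B]$ be the expected utility of type $k$, and let $x_k$ be his expected number of tasks. Type $2k$ can imitate type $k$, so $u_{2k}\ge u_k+x_k/(4k)$. Summing over $k\le n$ gives $\sum_kx_k/k\le4B$. Hence $x_k/k\le4B/\log_2n$ for some $k\le n$.
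\end{proof}

\section{Sequential Effort}

In this section, we show that for additive values the same scoring rule works when the agent chooses his tasks adaptively.

\begin{theorem}
Let $v$ be additive. The guarantees of Theorem~\ref{thm:main}(a) and Theorem~\ref{thm:priorfree} hold, with a further loss of a factor $2$, for every sequential strategy that is not obviously dominated.
\end{theorem}
\begin{proof}
It suffices to treat Theorem~\ref{thm:main}(a). Take $\Psi$, $\lambda$ and $V_0$ from its proof. The tasks of $\Psi$ with $\lambda v_i<4W_i/\delta$ have total value at most $V/2$. Partition the others into sets $\Psi_b$, so that $b$ supports $(c_i,W_i)$ for all $i\in\Psi_b$. Then $\sum_bv(\Psi_b)\ge V/2$.

Fix $b$. Let $A$ be the random set of tasks done when the agent stops, and let $N=\sum_{j\in A}g_j(\mu_j)/\kappa_j$. Whether he ever starts task $j$ is independent of the posterior that it would give. Hence $\E[N]\le\lambda\,\E[v(A)]$. There are two cases.
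\begin{itemize}
\item If $N>\delta^3/240$ with probability at least $1/2$, then $\E[v(A)]\ge V_0/2$.
\item Otherwise, $N\le\delta^3/240$ with probability at least $1/2$. On this event, \eqref{eq:interim} and Lemma~\ref{lem:single}(iii) show that any task in $\Psi_b\setminus A$ would be strictly profitable. So $\Psi_b\subseteq A$ on this event, and $\E[v(A)]\ge v(\Psi_b)/2$.
\end{itemize}
Summed over the baselines, the expected values are at least $\frac12\sum_b\min\{V_0,v(\Psi_b)\}\ge V_0/2$. For uniform binary states, only $b=1/2$ is needed.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Alon et~al.(2021)Alon, D\"utting, and Talgam-Cohen]{ADT-21}
T.~Alon, P.~D\"utting, and I.~Talgam-Cohen. Contracts with private cost per unit-of-effort. In \emph{EC}, 2021.

\bibitem[Babaioff et~al.(2020)Babaioff, Immorlica, Lucier, and Weinberg]{BILW-20}
M.~Babaioff, N.~Immorlica, B.~Lucier, and S.~M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. \emph{Journal of the ACM}, 67(4), 2020.

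\bibitem[Balkanski and Hartline(2016)]{BH-16}
E.~Balkanski and J.~D. Hartline. Bayesian budget feasibility with posted pricing. In \emph{WWW}, 2016.

\bibitem[Boucheron et~al.(2013)Boucheron, Lugosi, and Massart]{BLM-13}
S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem[Castiglioni et~al.(2022)Castiglioni, Marchesi, and Gatti]{CMG-22}
M.~Castiglioni, A.~Marchesi, and N.~Gatti. Designing menus of contracts efficiently: The power of randomization. In \emph{EC}, 2022.

\bibitem[Chan and Chen(2014)]{CC-14}
H.~Chan and J.~Chen. Truthful multi-unit procurements with budgets. arXiv:1409.7595, 2014.

\bibitem[Chen and Yu(2021)]{CY-21}
Y.~Chen and F.-Y. Yu. Optimal scoring rule design under partial knowledge. arXiv:2107.07420, 2021.

\bibitem[Gr\"otschel et~al.(1981)Gr\"otschel, Lov\'asz, and Schrijver]{GLS-81}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica}, 1(2), 1981.

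\bibitem[Hartline et~al.(2020)Hartline, Li, Shan, and Wu]{HLSW-20}
J.~D. Hartline, Y.~Li, L.~Shan, and Y.~Wu. Optimization of scoring rules. arXiv:2007.02905, 2020.

\bibitem[Hartline et~al.(2023)Hartline, Shan, Li, and Wu]{HSLW-23}
J.~D. Hartline, L.~Shan, Y.~Li, and Y.~Wu. Optimal scoring rules for multi-dimensional effort. In \emph{COLT}, PMLR 195:2624--2650, 2023. arXiv:2211.03302.

\bibitem[Kleinberg and Kleinberg(2018)]{KK-18}
J.~Kleinberg and R.~Kleinberg. Delegated search approximates efficient search. In \emph{EC}, 2018.

\bibitem[Kozlov et~al.(1980)Kozlov, Tarasov, and Khachiyan]{KTK-80}
M.~K. Kozlov, S.~P. Tarasov, and L.~G. Khachiyan. The polynomial solvability of convex quadratic programming. \emph{USSR Computational Mathematics and Mathematical Physics}, 20(5), 1980.

\bibitem[Neogi et~al.(2025)Neogi, Pashkovich, and Swamy]{NPS-25}
R.~Neogi, K.~Pashkovich, and C.~Swamy. Multidimensional budget-feasible mechanism design. arXiv:2508.09367, 2025.

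\bibitem[Neyman et~al.(2021)Neyman, Noarov, and Weinberg]{NNW-21}
E.~Neyman, G.~Noarov, and S.~M. Weinberg. Binary scoring rules that incentivize precision. In \emph{EC}, 2021.

\bibitem[Papireddygari and Waggoner(2022)]{PW-22}
M.~Papireddygari and B.~Waggoner. Contracts with information acquisition, via scoring rules. In \emph{EC}, 2022.

\bibitem[Rubinstein et~al.(2020)Rubinstein, Wang, and Weinberg]{RWW-20}
A.~Rubinstein, J.~Z. Wang, and S.~M. Weinberg. Optimal single-choice prophet inequalities from samples. In \emph{ITCS}, 2020.

\bibitem[Saig et~al.(2026)Saig, Talgam-Cohen, and Tolkowsky]{STT-26}
E.~Saig, I.~Talgam-Cohen, and Y.~Tolkowsky. Multitask contracts: Realizing the value of bundling. arXiv:2612.06008, 2026.

\bibitem[Singer(2010)]{Sin-10}
Y.~Singer. Budget feasible mechanisms. In \emph{FOCS}, 2010.

\bibitem[Sviridenko(2004)]{Svi-04}
M.~Sviridenko. A note on maximizing a submodular set function subject to a knapsack constraint. \emph{Operations Research Letters}, 32(1), 2004.

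\bibitem[Zuckerman(2007)]{Zuc-07}
D.~Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. \emph{Theory of Computing}, 3, 2007.

\end{thebibliography}

\appendix

\section{Probabilistic and Algorithmic Tools}\label{apx:tools}

\begin{lemma}[Efron--Stein; see \citealp{BLM-13}, Theorem 3.1]\label{lem:efron}
Let $X$ be a bounded function of $n$ independent random variables. For each $i$, let $X_{-i}$ be a bounded function of all but the $i$th. Then $\Var[X]\le\sum_i\E[(X-X_{-i})^2]$.
\end{lemma}

\begin{lemma}[\citealp{Svi-04}]\label{lem:sviridenko}
A nonnegative monotone submodular function can be maximized under a knapsack constraint, within a factor $e/(e-1)$, in polynomial time.
\end{lemma}

\begin{lemma}[\citealp{Zuc-07}]\label{lem:zuckerman}
For every $\eta>0$, it is NP-hard to approximate the independence number of an $n$-vertex graph within $n^{1-\eta}$.
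\end{lemma}

We also use that rational convex quadratic programs can be solved exactly in polynomial time \citep{KTK-80}, as can submodular minimization \citep{GLS-81}.

\section{Dependence on the Extra Budget}

The loss in Theorem~\ref{thm:main}(a) must grow polynomially in $1/\epsilon$, even with unlimited computation. For $\epsilon=0$ it is unbounded. As in our timeline, the principal's randomization comes before the agent's choice from the menu.

\begin{proposition}\label{prop:eps}
Let $k\ge2$ be an integer and $0\le\epsilon<1/k$. There is an instance with $k-1$ cost vectors, each with $\opt=1$, such that every randomized mechanism with budget $1+\epsilon$ has value at most $1/(k-1)$ at one of them.
\end{proposition}
\begin{proof}
There are tasks $j=1,\dots,k-1$ of value $1$, with states uniform on $\mathbb Z_k$. Effort on task $j$ reveals a uniformly random cyclic interval of length $j$ that contains the state. Type $j$ has cost $1-j/k$ for task $j$ and cost $2$ for every other task. Paying $1$ when a reported interval of length $j$ contains $\omega_j$ shows that $\opt=1$.

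Fix a menu, and let $u$ be the best expected score available without effort. Under effort on task $j$, the posterior is pointwise at most $k/j$ times the prior. So the expected score is at most $\min\{1+\epsilon,uk/j\}$. Type $j$ works only if this is at least $u+1-j/k$, which requires $j/k\le u\le j/k+\epsilon$. These intervals are disjoint, so at most one type works. Averaging over the menus proves the claim.
\end{proof}

\section{Effort That Changes the State}

Suppose that we drop the assumption that $f_i$ has mean $D_i$, and read $D_i$ as the distribution of $\omega_i$ without effort. Effort may then change the outcome as well as inform the agent. When each $f_i$ is a point mass, this is multitask contract design with bounded payments.

The assumption on the mean entered our positive results only through the convexity argument for \eqref{eq:interim} at large loads. In the submodular version of Figure~\ref{fig:mechanism}, the option to simulate replaces that argument. With that version of the mechanism, the value guarantees of Theorems~\ref{thm:main}, \ref{thm:independent} and~\ref{thm:priorfree} and of Corollary~\ref{cor:exact} therefore also hold for such contracts with private costs.

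\end{document}
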